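\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\tX}{\tilde X}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Universality of Lee classes]{Universality of Lee classes on compact non-K\"ahler complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, from complex dimension three on, the Lee classes of locally conformally K\"ahler metrics, and those of taming locally conformally symplectic forms, can be prescribed by polynomial inequalities. The set of Lee classes can have the homotopy type of any finite complex, and a free finite quotient of a locally conformally K\"ahler manifold need not be locally conformally K\"ahler.
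\end{abstract}

\maketitle

\section{Introduction}

The K\"ahler classes of a compact complex manifold form a convex cone. This elementary fact is the reason why K\"ahler metrics can be joined by paths and averaged over finite groups, and the cone has a numerical description, due to Demailly and P\u{a}un~\cite{DP}.

\vspace{0.2cm}
On a non-K\"ahler manifold $X=(M,J)$ one may look instead for a {\it locally conformally K\"ahler} ({\it lcK}) metric, that is, for a positive $(1,1)$-form $\omega$ with $d\omega=\theta\wedge\omega$ and $d\theta=0$. If $\omega$ is a real $2$-form which solves the same equations and has positive $(1,1)$-part, it is called a {\it locally conformally symplectic form taming $J$}. In both cases $[\theta]\in H^1_{dR}(X)$ is the {\it Lee class}. As substitutes for the K\"ahler cone, Apostolov and Dloussky \cite[Sect.~3]{AD1} considered, in any dimension, the sets
$$\cC(X)\subseteq\cT(X)\subseteq H^1_{dR}(X)$$
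of Lee classes of lcK metrics and of taming forms. They showed that $\cT$ is non-empty for every compact complex surface, and asked for a description of it \cite[Problem~1.3]{AD1}.

Forms with different Lee classes cannot be added. Nevertheless, the descriptions obtained since then all give convex sets. For a surface of class VII, $\cT$ is a point if the minimal model is an Inoue--Bombieri surface, and an open interval otherwise \cite{AD2,AD3}. On Kato surfaces the interval is unbounded \cite{Br}, and \cite[Conjecture~A]{AD3} predicts that it always is. (This follows from the global spherical shell conjecture, a proof of which is announced in \cite{OAI}.) In higher dimensions, $\cC$ is an open half-space for Vaisman manifolds \cite{Tsu} and for lcK manifolds with potential \cite{OV}, and a point for the lcK Oeljeklaus--Toma manifolds \cite{IO}.

\vspace{0.2cm}
The purpose of this paper is to show that no structure theorem of this kind holds beyond dimension two. We identify $H^1_{dR}(X)$ with the group of characters $\pi_1(X)\to\R_{>0}$, as in Convention~\ref{convention}. When $\pi_1(X)=\Z^b$ this group is $\R_{>0}^b$, and for a class VII surface the half-line which contains $\cT$ becomes the interval $(0,1)$.

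\begin{thm}\label{thm:three}
Let $S\subseteq(0,1)$ be any finite union of open intervals with algebraic endpoints. There exists a compact complex threefold $X$ with $\pi_1(X)=\Z$ and
$$\cC(X)=\cT(X)=S.$$
All these threefolds can be chosen to be modifications of one Kato threefold. The same holds in every dimension $n\ge 3$.
\end{thm}

Thus the set of Lee classes can have any finite number of components, and it can be relatively compact without being a point. For class VII surfaces, the bounds of $\cT$ are detected by automorphic plurisubharmonic functions on the cyclic cover \cite{AD3}. Theorem~\ref{thm:three} shows that for threefolds no bimeromorphic invariant can play this role.

We call a subset of $\R_{>0}^b$ an {\it open $\Q$-semialgebraic set} if it is obtained by finite unions and intersections from sets $\{P>0\}$, where $P$ is a Laurent polynomial with integer coefficients.

\begin{thm}\label{thm:universal}
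Let $b\ge2$ and let $S$ be a relatively compact open $\Q$-semialgebraic subset of $\R_{>0}^b$. There exists a compact complex manifold $X$ of dimension $b+1$, with $\pi_1(X)=\Z^b$, such that $\cC(X)=\cT(X)$ is a translate of $S$ in the group $H^1_{dR}(X)\cong\R_{>0}^b$. In particular, every finite simplicial complex is homotopy equivalent to the set of Lee classes of a compact lcK manifold.
\end{thm}

The failure of convexity affects the existence problem itself, since a finite group of automorphisms need not fix any Lee class.

\begin{thm}\label{thm:quotient}
There exists a compact complex fourfold which has an unramified double cover with an lcK metric, but which admits no lcK metric, and not even a taming locally conformally symplectic form.
\end{thm}

The three results are deduced from Theorem~\ref{thm:system} in Section~\ref{s:modification}, which turns any periodic system of strict linear inequalities into a modification. Its starting point is Hironaka's device \cite{Hi} of blowing up crossing curves in different orders at different points; see \cite{IOPR} for the use of non-K\"ahler modifications to obtain Kato manifolds without lcK metrics. That device compares the areas of two exceptional curves. We complement it by local models which add and subtract areas. We then place these models along cycles of curves which travel through several sheets of the universal cover. Passing from one sheet to another multiplies areas by a value of the Lee character, and this is how polynomials appear.

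The construction needs an lcK manifold whose universal cover contains a connected invariant divisor with compact components. In Section~\ref{s:kato} we show that a suitable Kato manifold has lcK metrics with every Lee class in $(0,1)$, and we prove Theorem~\ref{thm:three}. In Section~\ref{s:examples} we construct lcK metrics on toric quotients of the kind introduced by Tsuchihashi~\cite{Ts} and Sankaran~\cite{Sa}, and we prove Theorems~\ref{thm:universal} and~\ref{thm:quotient}. Both families of metrics are first obtained with continuous potentials. The smoothing lemma is given in Appendix~\ref{a:richberg}.

\vspace{0.2cm}
Our examples satisfy $\cC=\cT$, so they do not bear on the comparison of the two sets, which is the other question in \cite[Problem~1.3]{AD1}. Moreover, the method produces only open sets. We leave aside the following

\begin{problem}
Which sets that are not open occur as $\cC(X)$ or $\cT(X)$?
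\end{problem}

\section{Modifications with prescribed Lee classes}\label{s:modification}

We fix once and for all a complex dimension $n\ge3$ and the following

\begin{conv}\label{convention}
Let a group $W$ act holomorphically, freely, properly discontinuously and cocompactly on a connected complex manifold $\tX$. A {\it character} is a homomorphism $\chi:W\to\R_{>0}$. A function or a form $\omega$ is {\it $\chi$-automorphic} if $w^*\omega=\chi(w)\omega$ for all $w\in W$.

Suppose that $\tX$ is the universal cover of $X=\tX/W$. A closed $1$-form $\theta$ on $X$ lifts to $df$, and we identify $[\theta]$ with the character $\chi$ of the automorphic function $e^{-f}$. The equation $d\omega=\theta\wedge\omega$ says that $e^{-f}\omega$ is closed. Hence $\chi\in\cC(X)$ if and only if $\tX$ has a $\chi$-automorphic K\"ahler form, and $\chi\in\cT(X)$ if and only if $\tX$ has a $\chi$-automorphic taming symplectic form.
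\end{conv}

A function $\psi$ has {\it logarithmic poles} along a real divisor $\cE=\sum c_\nu E_\nu$ if $\psi-\sum c_\nu\log|s_\nu|^2$ extends smoothly, where the $s_\nu$ are local equations of the $E_\nu$. The form $dd^c\psi$, computed outside $\cE$, then extends to a smooth closed form, which we denote by $\eta_\psi$.

We begin with three local models, indexed by $\e\in\{0,1,-1\}$. In each of them two coordinate axes of $\C^n$ are called {\it incoming} and {\it outgoing}, and carry weights $x$ and $x'$. When $\e\neq0$, a third axis is called {\it lateral} and carries a weight $y$. Put
\begin{gather*}
K_0=\{0<x'<x\},\qquad K_1=\{0<y<x<x'<x+y\},\\
K_{-1}=\{0<y<x'<x-y\}.
\end{gather*}

\begin{lem}\label{l:local}
For each $\e$ there is a smooth proper modification $\pi:Y_\e\to\C^n$ which, over $\C^n\setminus\{0\}$, is the blow-up of these two or three axes, and which has the following properties.
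\begin{enumerate}
\item[\rm(a)] Let $B$ be a ball centred at $0$ and $\omega$ a taming symplectic form on $\pi^{-1}(B)$. Give each axis the weight $\int_\ell\omega$, where $\ell$ is a line in the fibre $\PP^{n-2}$ over a non-zero point of the axis. Then $x'<x+\e y$.
\item[\rm(b)] For any weights in $K_\e$ there are an exceptional real divisor $\cE$, whose coefficients over the axes are these weights, and a function $\psi$ with logarithmic poles along $\cE$, such that $\eta_\psi$ is K\"ahler.
\end{enumerate}
\end{lem}

\begin{proof}
The models are toric, and we use \cite{CLS} as a general reference. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and $v_i=\sum_{j\ne i}e_j$. The blow-up of the $i$-th axis is the star subdivision of the positive orthant at $v_i$. Number the axes so that the vector of weights $(x_i)$ is
$$(x,x')\ \text{ if }\e=0,\qquad (x,y,x')\ \text{ if }\e=1,\qquad (x',y,x)\ \text{ if }\e=-1.$$
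For weights in $K_\e$, consider the polyhedron
$$\Pi=\{m\in\R^n\mid \langle m,e_j\rangle\ge0\ \text{ for all } j,\quad \langle m,v_i\rangle\ge x_i\ \text{ for all weighted axes } i\}.$$

We claim that the constraints which are active at a point of $\Pi$ are linearly independent. If not, choose among them a relation $\sum a_iv_i=\sum b_je_j$ with minimal support, where $a_3=0$ if $\e=0$. Then $\sum a_ix_i=0$. We have $b_j=a_1+a_2+a_3-a_j$ for $j\le3$ and $b_j=a_1+a_2+a_3$ for $j>3$. By minimality, $(a_1,a_2,a_3)$ lies on two of the planes $a_i=0$, $a_i+a_j=0$, $a_1+a_2+a_3=0$. Up to scale and permutation it is therefore $(1,0,0)$, $(1,-1,0)$ or $(1,1,-1)$. None of the corresponding forms $\sum a_ix_i$ vanishes at a point of $K_\e$, which proves the claim.

As $K_\e$ is connected, no vertex of $\Pi$ appears or disappears when the weights vary in $K_\e$. So the normal fan $\Sigma$ of $\Pi$ is a simplicial subdivision of the orthant which depends only on $\e$. Its rays are generated by the $e_j$ and the $v_i$, because each constraint is active somewhere. On a facet of the orthant it induces the star subdivision at $v_i$, if the facet corresponds to a weighted axis, and the trivial subdivision otherwise. By \cite[Thm.~11.1.9]{CLS}, a sequence of star subdivisions leads to a smooth fan $\Sigma'$ which contains all smooth cones of $\Sigma$. Let $Y_\e$ be its toric variety. It is the required blow-up over $\C^n\setminus\{0\}$.

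\smallskip
(a) The homotheties of $\C^n$ lift to $Y_\e$, so that $H^2(\pi^{-1}(B),\R)=H^2(Y_\e,\R)$. This space is spanned by the toric divisors $D_u$, where $u$ runs over the primitive generators of the rays. Thus $[\omega]=-\sum f(u)[D_u]$ for a function $f$ which is linear on the cones of $\Sigma'$. Subtracting a linear function, we arrange that $f(e_j)=0$. Integration over the lines $\ell$ then shows that $f(v_i)$ is the weight $x_i$ defined by $\omega$. Since $\omega$ has positive integral over each compact toric curve, $f$ is strictly concave.

We use the relations
\begin{equation}\label{relations}
v_1+e_1=v_2+e_2,\qquad v_1+v_2=v_3+2e_3+\sum_{j\ge4}e_j,
\end{equation}
the first for $\e=0$ and the second for $\e=\pm1$. Let $\tau_\e$ be the smooth cone
$$\tau_0=\langle v_1,e_1\rangle,\qquad \tau_1=\langle v_1,v_2\rangle,\qquad \tau_{-1}=\langle v_3,e_3,\dots,e_n\rangle,$$
which is spanned by one side of the relation. For weights in $K_\e$, the corresponding constraints are active at the point of $\Pi$ given respectively by
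$$(0,0,x_1,0,\dots,0),\qquad (x_2,x_1,0,\dots,0),\qquad (x_3-x_1,x_1,0,\dots,0).$$
Hence $\tau_\e$ belongs to $\Sigma$, and so to $\Sigma'$. Let $\lambda$ be the linear function which agrees with $f$ on a maximal cone containing $\tau_\e$. Then $\lambda\ge f$, with equality only on this cone. The cone is simplicial, so it does not contain all the vectors of the relation. Applying $\lambda$ to \eqref{relations} therefore gives, respectively,
$$x_1>x_2,\qquad x_1+x_2>x_3,\qquad x_3>x_1+x_2.$$
In each case this is the inequality $x'<x+\e y$.

\smallskip
(b) The function $v\mapsto\min_{m\in\Pi}\langle m,v\rangle$ is strictly concave with respect to $\Sigma$. It vanishes at the $e_j$ and equals $x_i$ at $v_i$. Raising it slightly at the centres of the successive star subdivisions gives a function $f$ with the same values at these vectors, strictly concave with respect to $\Sigma'$. Put $\cE=\sum f(u)D_u$. If $f$ is integral, $-\cE$ is relatively very ample, and we take $\psi=\log\sum|z^m|^2$ for finitely many monomial sections which embed $Y_\e$ in a projective space. In general, $f$ is a positive combination of strictly concave integral functions vanishing at the $e_j$, and we take the same combination of their potentials.
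\end{proof}

The next lemma is the usual argument for blowing up lcK metrics; compare \cite{Tr,Vu,OVV}.

\begin{lem}\label{l:glue}
Let $\pi:\tX'\to\tX$ be a smooth $W$-equivariant proper modification and $\cE$ a real divisor on $\tX'$ with $w^*\cE=\chi(w)\cE$ for all $w\in W$. Suppose that, over a neighbourhood of each point of $\tX$, there is a function $\psi$ with logarithmic poles along $\cE$ such that $\eta_\psi$ is positive definite on $\ker d\pi$. If $\tX$ has a $\chi$-automorphic K\"ahler form $\omega$, then so does $\tX'$.
\end{lem}

\begin{proof}
Cover $\tX$ by the translates of finitely many small such neighbourhoods. On the translate by $w$, use the function $\chi(w)\,\psi\circ w^{-1}$. Denote the resulting family of functions by $\psi_\alpha$. Choose a subordinate $W$-invariant partition of unity $\rho_\alpha$ on $\tX$, and set $\Psi=\sum(\rho_\alpha\circ\pi)\psi_\alpha$. This function is $\chi$-automorphic and has logarithmic poles along $\cE$. The differential and the Levi form of $\rho_\alpha\circ\pi$ vanish on $\ker d\pi$, so there $\eta_\Psi=\sum(\rho_\alpha\circ\pi)\eta_{\psi_\alpha}>0$. The form $\pi^*\omega$ is semi-positive with kernel $\ker d\pi$. By cocompactness, $\pi^*\omega+\delta\eta_\Psi$ is K\"ahler for small $\delta>0$.
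\end{proof}

In particular, blowing up an orbit of points preserves the existence of a $\chi$-automorphic K\"ahler form.

\begin{defn}
A {\it net} in $\tX$ is a non-empty, connected, $W$-invariant divisor with simple normal crossings, whose irreducible components are compact projective manifolds.
\end{defn}

Let $P=(P_{ij})$ be a finite matrix with entries $P_{ij}=\sum_{m\in W}P_{ij}(m)\,m$ in the group ring $\Z[W]$. We consider the system
\begin{equation}\label{system}
\sum_j\sum_{m\in W}P_{ij}(m)\,y_j(wm)>0\qquad\text{for all $i$ and all $w\in W$},
\end{equation}
whose unknowns are functions $y_j:W\to\R_{>0}$. If $\chi$ is a character of a subgroup $W_0$, a solution is {\it $\chi$-automorphic} when $y_j(w_0w)=\chi(w_0)y_j(w)$ for $w_0\in W_0$.

\begin{thm}\label{thm:system}
Suppose that $W$ is infinite and that $\tX$ contains a net. For every $P$ there is a smooth $W$-equivariant proper modification $\tX_P\to\tX$ with the following properties, for every subgroup $W_0\subseteq W$ of finite index and every character $\chi$ of $W_0$.
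\begin{enumerate}
\item[\rm(i)] If $\tX_P$ has a $\chi$-automorphic taming symplectic form, then \eqref{system} has a $\chi$-automorphic solution.
\item[\rm(ii)] If \eqref{system} has a $\chi$-automorphic solution and $\tX$ has a $\chi$-automorphic K\"ahler form, then $\tX_P$ has a $\chi$-automorphic K\"ahler form.
\end{enumerate}
\end{thm}

\begin{proof}
We proceed in four steps.

\vspace{0.2cm}\noindent
{\bf Step 1.} We construct a configuration of compact curves. For each column $j$ choose a smooth point of the net, so that these points lie in distinct orbits, and blow up their orbits. Let $G_j\cong\PP^{n-1}$ be the exceptional divisor over the $j$-th point. It meets the strict transform of the net in a hyperplane, in which we choose a line $L_j$. The total transform is again a net. In its dual graph the vertices $mG_j$ are leaves. The other vertices, which we call {\it old}, span a connected graph, which is infinite because $W$ is infinite and the components are compact.

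For each row $i$ choose a closed walk $(Z_k)_{k\in\Z/r}$ in the dual graph, with $r\ge3$, which visits each $mG_j$ exactly $|P_{ij}(m)|$ times and has at least one step between two old vertices. We omit $i$ from the notation. Choose points $p_k\in Z_k\cap Z_{k+1}$ and signs $\e_k$ as follows.
\begin{itemize}
\item If $Z_k$ and $Z_{k+1}$ are old, put $\e_k=0$. Such a point $p_k$ lies on no translate of an $L_j$.
\item If one of them is $mG_j$, take $p_k$ on $mL_j$, and let $\e_k$ be the sign of $P_{ij}(m)$.
\end{itemize}
Each point is chosen in a set of positive dimension. We may thus assume that all the $p_k$, for all rows, lie in distinct orbits. The points of these orbits will be called {\it marked}.

Each $Z_k$ is projective of dimension at least $2$ and contains finitely many marked points. By Bertini's theorem there is a smooth connected curve $C_k\subset Z_k$ whose only marked points are $p_{k-1}$ and $p_k$, and which is transverse to $Z_{k-1}$ at $p_{k-1}$ and to $Z_{k+1}$ at $p_k$.

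Our configuration consists of all the curves $wC_k$ and $wL_j$. Those which pass through $wp_k$ are $wC_k$, $wC_{k+1}$ and, if $\e_k\ne0$, one line $wmL_j$. We call them incoming, outgoing and lateral. Their tangents are linearly independent, because the lateral curve lies in $wZ_k\cap wZ_{k+1}$. The marked points and these tangents also show that the curves of the configuration are pairwise distinct. Their unmarked intersection points form finitely many orbits. After finitely many further blow-ups of orbits of unmarked points, we obtain a manifold $\tX_1$ in which the strict transforms, denoted by the same letters, meet only at marked points.

\vspace{0.2cm}\noindent
{\bf Step 2.} We define $\pi:\tX_P\to\tX_1$. Away from the marked points it is the blow-up of the configuration. Near $p_k$, choose coordinates in which the branches are coordinate axes, and use the model $Y_{\e_k}$ of Lemma~\ref{l:local}. Near $wp_k$, use its translate. These pieces glue to a smooth $W$-equivariant proper modification.

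\vspace{0.2cm}\noindent
{\bf Step 3.} We prove (i). Let $\omega$ be a $\chi$-automorphic taming symplectic form on $\tX_P$. For a curve $C$ of the configuration, let $x(C)>0$ be the integral of $\omega$ over a line in the fibre above an unmarked point of $C$. The unmarked part of $C$ is connected, so $x(C)$ is well defined. We have $x(w_0C)=\chi(w_0)x(C)$ for $w_0\in W_0$. Put $y_j(w)=x(wL_j)$. Lemma~\ref{l:local}(a) gives
$$x(wC_{k+1})<x(wC_k)+\e_k\,y^{(k)},$$
where $y^{(k)}$ is the weight of the lateral curve at $wp_k$, and the last term is absent if $\e_k=0$. We add these inequalities around the walk of the $i$-th row. Each visit to $mG_j$ accounts for two marked points, and we obtain
\begin{equation}\label{sum}
0<\sum_k\e_k\,y^{(k)}=2\sum_j\sum_mP_{ij}(m)\,y_j(wm).
\end{equation}

\vspace{0.2cm}\noindent
{\bf Step 4.} We prove (ii). Given a $\chi$-automorphic solution, put $x(wL_j)=y_j(w)$. Fix a row, and a representative $w$ of a coset in $W_0\backslash W$. The sum in \eqref{sum} is positive and some $\e_k$ is zero. We can therefore write this sum as $\sum\delta_k$, with all $\delta_k>0$ and with $\delta_k<y^{(k)}$ whenever $\e_k=1$. The recursion
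$$x(wC_{k+1})=x(wC_k)+\e_k\,y^{(k)}-\delta_k$$
is then consistent around the walk. If its initial value is large enough, the weights at each $wp_k$ lie in $K_{\e_k}$. Extend the weights by the rule $x(w_0C)=\chi(w_0)x(C)$.

Apply Lemma~\ref{l:local}(b) at one marked point of each $W_0$-orbit, and transport the result with the factor $\chi$. This gives a divisor $\cE$ on $\tX_P$ with coefficient $x(C)$ over each curve $C$, and with $w_0^*\cE=\chi(w_0)\cE$. The hypothesis of Lemma~\ref{l:glue} holds at the marked points by construction. At another point of a curve $C=\{z_2=\dots=z_n=0\}$ it holds with $\psi=x(C)\log\sum_{l\ge2}|z_l|^2$, and outside the configuration with $\psi=0$. Finally, $\tX_1$ has a $\chi$-automorphic K\"ahler form, since it is obtained from $\tX$ by blowing up points. Lemma~\ref{l:glue}, applied to $W_0$, concludes the proof.
\end{proof}

Recall that a modification between compact complex manifolds induces an isomorphism of fundamental groups.

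\begin{cor}\label{c:cut}
Let $X$ be a compact complex manifold of dimension $n\ge3$ with $\pi_1(X)=\Z^b$, $b\ge1$, whose universal cover contains a net. For every open $\Q$-semialgebraic set $S\subseteq\cC(X)$ there is a smooth modification $X'\to X$ with $\cC(X')=\cT(X')=S$.
\end{cor}

\begin{proof}
Write $S=\bigcap_i\bigcup_{j\in J_i}\{P_j>0\}$, with pairwise disjoint index sets $J_i$ and $P_j\in\Z[\Z^b]$. Let $P_{ij}=P_j$ for $j\in J_i$, and $P_{ij}=0$ otherwise. Take $W_0=W=\Z^b$. A $\chi$-automorphic solution has the form $y_j(w)=c_j\chi(w)$ with $c_j>0$, and \eqref{system} becomes $\sum_{j\in J_i}c_jP_j(\chi)>0$ for all $i$. This is solvable exactly when $\chi\in S$. For $X'=\tX_P/W$, Theorem~\ref{thm:system} gives $\cT(X')\subseteq S\subseteq\cC(X')$.
\end{proof}

\section{Compact complex manifolds with $b_1(X)=1$}\label{s:kato}

Write the points of $\C^n$ as $(z,u)\in\C\times\C^{n-1}$. Let $\lambda=\frac12$ and consider the birational map
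$$\gamma(z,u)=(\lambda z,\,zu),\qquad \gamma^k(z,u)=\big(\lambda^kz,\ \lambda^{k(k-1)/2}z^ku\big),\quad k\in\Z.$$
Let $\pi:\hat\C^n\to\C^n$ be the blow-up of the origin. Then $\gamma=\pi\circ\sigma$, where $\sigma:\C^n\to\hat\C^n$ is an open embedding and $\sigma(0)$ is the direction of the $z$-axis. The ball $B$ of radius $\frac12$ satisfies $\gamma(\bar B)\subset B$. Gluing the two boundary components of $\pi^{-1}(\bar B)\setminus\sigma(B)$ by means of $\sigma\circ\pi$, one obtains a {\it Kato manifold} $X_0$, with $\pi_1(X_0)=\Z$; see \cite{Ka,IOP}. Its universal cover is an infinite chain of copies of this piece. We record a character by its value $c$ on the deck transformation induced by $\gamma$.

The total transforms of $\{z=0\}$ in the pieces fit together to form a net. Indeed, the exceptional divisor in one piece and the strict transform of $\{z=0\}$ in the next one glue to the blow-up of $\PP^{n-1}$ at a point, and consecutive components meet transversally.

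Brunella's construction \cite{Br,IOP} gives lcK metrics on $X_0$ for small $c$. We need all values in $(0,1)$.

\begin{prop}\label{p:kato}
We have $(0,1)\subseteq\cC(X_0)$.
\end{prop}

\begin{proof}
Let $0<c<1$, and define $t>0$ by $\lambda^{2t}=c$. The manifold $V=\hat\C^n\setminus\{\sigma(0)\}$ is covered by $\{z\ne0\}$ and by the standard charts $V_l$ with coordinates $u_l$, $z/u_l$ and $u_s/u_l$ ($s\neq l$). The maps
$$f_k=\big[1:\lambda^{k(k-1)/2}z^ku\big],\qquad k\in\Z,$$
to $\PP^{n-1}$ are holomorphic on $V$, and $f_k\circ\gamma=f_{k+1}$. We set
\begin{equation}\label{series}
\omega=dd^c|z|^{2t}+\sum_{k\in\Z}c^{-k}f_k^*\omega_{FS}.
\end{equation}

We first check that $\omega$ has continuous local potentials. On $\{z\ne0\}$ for all $k$, and on $V$ for $k\ge0$, a potential of $f_k^*\omega_{FS}$ is
$$\log\big(1+\lambda^{k(k-1)}|z|^{2k}|u|^2\big).$$
On compact sets it decays faster than any exponential in $|k|$. On $V_l$, for $k=-j<0$, we use instead the smooth potential
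$$\log\big(|z^j/u_l|^2+\lambda^{j(j+1)}|u/u_l|^2\big).$$
It is $O(j^2)$ on compact sets, and its coefficient is $c^j$. So the series of potentials converges locally uniformly.

The map $(f_0,f_{-1})$ is an immersion on each $V_l$. On $\{z\ne0\}$, the form $dd^c|z|^{2t}+f_0^*\omega_{FS}$ is positive definite. As all terms of \eqref{series} are semi-positive, the local potentials of $\omega$ are strictly plurisubharmonic.

We have $\sigma^*\omega=c\,\omega$ on $\{z\ne0\}$. This identity extends to $\C^n\setminus\{0\}$, because the potentials are continuous. The forms $c^k\omega$ on the successive pieces therefore glue to a $c$-automorphic form on the universal cover, which is made smooth by Lemma~\ref{l:richberg}.
\end{proof}

\vspace{0.2cm}\noindent
{\bf Proof of Theorem~\ref{thm:three}.}
By Corollary~\ref{c:cut} and Proposition~\ref{p:kato}, it suffices to show that $S$ is an open $\Q$-semialgebraic set. Let $\alpha$ be a real algebraic number. Choose its minimal polynomial $P\in\Z[c]$ with the sign for which $P'(\alpha)>0$, and rational numbers $r_1<\alpha<r_2$ such that $P$ is increasing on $[r_1,r_2]$. Then
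$$\{c>\alpha\}=\{c>r_2\}\cup\big(\{c>r_1\}\cap\{P>0\}\big).$$
The set $\{c<\alpha\}$ is treated in the same way, and $S$ is a finite union of intersections of such sets. \hfill$\Box$

\section{Examples from number fields}\label{s:examples}

\subsection{The groups}
We consider a lattice $N$ of rank $n=b+d$, a splitting $N_\R=\R^b\oplus F$ with $F$ a Euclidean space of dimension $d$, and a torsion-free group $W\subset{\rm GL}(N)$, of one of the following two types.
\begin{enumerate}
\item[(A)] $N$ is the ring of integers of a totally real field of degree $b+1\ge3$. The splitting is given by the real places, with $F=\R$. The group $W\cong\Z^b$ consists of the totally positive units.
\item[(B)] $N=\Z[\alpha]$, where $\alpha^4-\alpha^3-\alpha^2-\alpha+1=0$. This polynomial has two positive roots, inverse to each other, and two roots on the unit circle. Thus $b=2$ and $F=\C$. The element $\kappa=1+\alpha+\alpha^{-1}$ is a unit, equal to $(3+\sqrt{13})/2$ at the real places and to $(3-\sqrt{13})/2$ at the complex place. Let $\gamma$ be the automorphism $\alpha\mapsto\alpha^{-1}$ of the ring $N$, followed by multiplication by $\kappa$, and let $W=\langle\alpha,\gamma\rangle$. In logarithmic coordinates on $\R^2_{>0}$, $\alpha$ is a translation and $\gamma$ is a glide reflection along a perpendicular axis. So $W$ is the Klein bottle group, with $\gamma\alpha\gamma^{-1}=\alpha^{-1}$.
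\end{enumerate}
We shall later replace $W$ by its subgroup of $k$-th powers in case (A), and $\alpha,\gamma$ by $\alpha^k,\gamma^k$ with $k$ odd in case (B).

Each $w\in W$ acts on $F$ as a similarity, whose ratio we denote by $r(w)$. A subgroup $W_1\cong\Z^b$ of index at most $2$ acts on $\R^b$ by positive diagonal matrices $(w_1,\dots,w_b)$, and cocompactly on $\R^b_{>0}$; in case (A) this is Dirichlet's unit theorem. Since $w_1\cdots w_b\,r(w)^d=1$, the vectors
$$s(w)=\big(\log(w_i/r(w))\big)_{1\le i\le b},\qquad w\in W_1,$$
form a lattice in $\R^b$. Write $v=(x,p)\in\R^b\oplus F$, and put
$$\Omega=\R_{>0}^b\times F,\qquad\Omega^\circ=\R_{>0}^b\times(F\setminus\{0\}).$$
Then $W$ acts properly and cocompactly on the space of rays of $\Omega^\circ$.

For $\beta\in\R_{>0}^b$, the function
$$H_\beta(x,p)=|p|\prod_{i=1}^b\big(|p|/x_i\big)^{\beta_i}$$
is homogeneous of degree $1$. It is automorphic under $W_1$, with character $\chi_\beta(w)=r(w)e^{-\langle\beta,s(w)\rangle}$. We say that a character of a finite index subgroup $W_0\subseteq W$ is {\it admissible} if it agrees with some $\chi_\beta$ on $W_0\cap W_1$. This is an open condition. The group $W$ has an admissible character with rational values. In case (A) this follows by density, and in case (B) one takes $r^t$ for a suitable $t>1$.

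\begin{lem}\label{l:estimate}
Let $\chi$ be an admissible character of $W_0$, and $\xi$ a linear form on $N_\R$ whose coefficients in $x_1,\dots,x_b$ are positive. Let $K\subset\Omega$ be compact and $t_0>0$. There are $\delta,C>0$ such that
$$\xi(wv)+t\chi(w)\ \ge\ \delta\big(\|w\|+\chi(w)\big)-C\qquad(w\in W_0,\ v\in K,\ t\ge t_0).$$
\end{lem}

\begin{proof}
After enlarging $K$, it is enough to consider $w\in W_0\cap W_1$. The left-hand side is at least $\delta_1\big(\sum w_i+\chi(w)\big)-C_1r(w)$. As the $\beta_i$ are positive, $\max(s_1,\dots,s_b,-\langle\beta,s\rangle)$ tends to $+\infty$ with $|s|$. Hence $r(w)=o\big(\sum w_i+\chi(w)\big)$ as $w$ leaves finite sets, and the estimate follows.
\end{proof}

\subsection{The fans}
We consider $W$-invariant rational fans $\Sigma$ with support $\Omega^\circ\cup\{0\}$ which are locally finite on $\Omega^\circ$. Such a fan has finitely many orbits of cones. A {\it $\chi$-polarization} of $\Sigma$ is a positive $\chi$-automorphic function $h$ on $\Omega^\circ$, which is linear on each cone and strictly convex across each wall.

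\begin{lem}\label{l:fan}
After replacing $W$ as indicated above, there are a smooth fan $\Sigma$ of this kind and an admissible character $\chi_0$ of $W$, with rational values, such that the following holds. For every subgroup $W_0$ of finite index and every character $\chi$ of $W_0$ close enough to $\chi_0|_{W_0}$, the fan $\Sigma$ has a $\chi$-polarization.
\end{lem}

\begin{proof}
Let $\chi_0$ be admissible with rational values, and equal to $\chi_\beta$ on $W_1$. Choose a finite set $\Xi$ of rational linear forms with positive coefficients in $x$, whose restrictions to $F$ contain $0$ in the interior of their convex hull. On $\Omega$ define
$$h=\sup(-\ell),\qquad\text{where }\ \ell=\chi_0(w)^{-1}\,\xi\circ w,\quad w\in W,\ \xi\in\Xi.$$
By Lemma~\ref{l:estimate}, only finitely many of the functions $-\ell$ exceed a given positive number somewhere on a given compact set. Thus $h$ is finite, convex, homogeneous and $\chi_0$-automorphic, and near a point where it is positive it is a finite maximum. It is positive on $\Omega^\circ$: take $w\in W_1$ with all $w_i/r(w)$ small, and then $\xi\in\Xi$ which minimizes $\xi(0,wp)$. By cocompactness,
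\begin{equation}\label{comparable}
C^{-1}H_\beta\le h\le CH_\beta.
\end{equation}

Consider one of the convex cones $\{h=-\ell\}\subset\Omega$. On it we have $-\ell\ge0$, which gives $x_i\le C|p|$ for all $i$. We also have $h\le C|p|$, and then \eqref{comparable} gives $x_i\ge\delta|p|$. So this cone is generated by a compact subset of $\Omega^\circ$, near which only finitely many of the rational forms $\ell$ matter. Together with the origin, it is therefore a rational polyhedral cone. These cones and their faces form a fan as above, and $h$ is a $\chi_0$-polarization of it.

By properness, the elements $w\ne1$ such that $w\sigma\cap\sigma\neq\{0\}$ for some cone $\sigma$ lie in finitely many conjugacy classes. Our subgroups avoid these classes for large $k$. After this replacement no cone contains two points of one orbit $Wv$, $v\neq0$, so the star subdivisions at all points of $Wv$ can be made simultaneously. Let $g$ be the piecewise linear function on the new fan which equals $1$ at $v$ and vanishes on the other rays. Then $h-\delta\sum_w\chi_0(w)\,g\circ w^{-1}$ is a $\chi_0$-polarization of the new fan for small $\delta>0$, since there are finitely many orbits of walls. We apply the usual resolution by star subdivisions \cite[Sect.~11.1]{CLS}, one orbit at a time. After finitely many steps we reach a smooth fan $\Sigma$ with a $\chi_0$-polarization $h$.

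Finally, keep the values of $h$ on representatives of the $W_0$-orbits of rays. Extend them $\chi$-automorphically, and then linearly on each cone. The finitely many strict inequalities at the walls persist when $\chi$ is close to $\chi_0|_{W_0}$.
\end{proof}

\subsection{The metrics}
Let $T=N\otimes\C^*$, and let $T_\Sigma$ be the smooth toric variety, locally of finite type, defined by $\Sigma$. A maximal cone $\sigma$ with primitive generators $u_1,\dots,u_n$ gives a chart $U_\sigma\cong\C^n$ with coordinates $\zeta_l$. The map
$$\ord=-\sum_l\log|\zeta_l|^2\,u_l:\ T\to N_\R$$
does not depend on $\sigma$. Following \cite{Ts,Sa}, we set
$$D=T_\Sigma\setminus T,\qquad\tX=\ord^{-1}(\Omega)\cup D.$$
Consider a point of $D\cap U_\sigma$, and let $u$ be the sum of those $u_l$ for which $\zeta_l$ vanishes at it. There is a compact set $K'\subset N_\R$ such that, for every $R>0$, the point has a neighbourhood $B$ with
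\begin{equation}\label{nbhd}
\ord(B\cap T)\subset K+\sigma,\qquad K=K'+Ru.
\end{equation}
For large $R$ we have $K+\sigma\subset\Omega$. So $\tX$ is a $W$-invariant open subset of $T_\Sigma$.

\begin{prop}\label{p:toric}
The manifold $\tX$ is simply connected and contains a net, and $W$ acts on it freely, properly discontinuously and cocompactly. If $\chi$ is an admissible character of a finite index subgroup $W_0$, and $\Sigma$ has a $\chi$-polarization, then $\tX$ has a $\chi$-automorphic K\"ahler form.
\end{prop}

\begin{proof}
Let $h$ be a $\chi$-polarization, and write $h=-\ell_\tau$ on the maximal cone $\tau$. As before, $h$ satisfies \eqref{comparable} for the relevant $\beta$. It thus extends continuously by $0$ to $\Omega$. It is locally convex on $\Omega^\circ$ and minimal on $\{p=0\}$, so it is convex, and $h\ge-\ell_\tau$ everywhere. Start from a non-zero point of $\tau$ and let $x_i\to\infty$. Then $h\to0$, so the coefficient of $x_i$ in $\ell_\tau$ is positive.

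\vspace{0.2cm}\noindent
{\bf Step 1.} We construct a potential on $\tX\cap T$. The group $W_0$ permutes the maximal cones freely. Choose numbers $t_\tau>0$ with $t_{w\tau}=t_\tau/\chi(w)$, and define $\varphi:\Omega\to\R_{>0}$ by the equation
\begin{equation}\label{implicit}
\sum_\tau g_\tau=1,\qquad g_\tau=\exp\big(-t_\tau(\ell_\tau+\varphi)\big).
\end{equation}
The exponent for $w^{-1}\tau$ is $-t_\tau(\ell_\tau\circ w+\chi(w)\varphi)$. By Lemma~\ref{l:estimate}, the series converges locally uniformly in $(v,\varphi)\in\Omega\times\R_{>0}$, together with all its derivatives. Its sum decreases strictly to $0$ as $\varphi\to\infty$. The sum exceeds $1$ for small $\varphi$. For $p\ne0$ this is because $h>0$, and for $p=0$ because $wv\to0$ along a sequence in $W_0$. Hence $\varphi$ is well defined and smooth, and it is $\chi$-automorphic by uniqueness. Differentiating \eqref{implicit} twice, we get
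\begin{equation}\label{hessian}
\Big(\sum_\tau t_\tau g_\tau\Big)\,{\rm Hess}\,\varphi=\sum_\tau t_\tau^2\,g_\tau\,(\ell_\tau+d\varphi)^2.
\end{equation}

Fix a maximal cone $\sigma$. On $U_\sigma\cap T$ we have
$$a_\tau:=\exp\big(-t_\tau(\ell_\tau-\ell_\sigma)\circ\ord\big)=\prod_l|\zeta_l|^{2t_\tau(\ell_\tau-\ell_\sigma)(u_l)}.$$
The exponents are non-negative, so $a_\tau$ is continuous on $U_\sigma$. If $\tau_l$ is the neighbour of $\sigma$ across the wall opposite to $u_l$, then $a_{\tau_l}=|\zeta_l|^{2\rho_l}$ with $\rho_l>0$. Only finitely many numbers $\rho_l$ occur as $\sigma$ varies. We multiply all the $t_\tau$ by a small constant so that $\rho_l\le1$ always holds. The forms $\ell_{\tau_l}-\ell_\sigma$ are a basis of $N_\R^*$, and
\begin{equation}\label{squares}
(\ell_\sigma+d\varphi)^2+(\ell_{\tau_l}+d\varphi)^2\ge\tfrac12(\ell_{\tau_l}-\ell_\sigma)^2.
\end{equation}
Thus ${\rm Hess}\,\varphi>0$, and $\omega=dd^c(\varphi\circ\ord)$ is a $\chi$-automorphic K\"ahler form on $\tX\cap T$.

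\vspace{0.2cm}\noindent
{\bf Step 2.} We extend $\omega$ across $D$. On $U_\sigma$ we use the potential $\phi=(\varphi+\ell_\sigma)\circ\ord$, which solves
\begin{equation}\label{chart}
\sum_\tau a_\tau\,e^{-t_\tau\phi}=1.
\end{equation}
Take $R$ in \eqref{nbhd} so large that $K\subset\Omega$ and $-\ell_\sigma\ge2$ on $K$. On $B$, each $a_\tau$ is bounded by its maximum over $\ord^{-1}(K)$. By Lemma~\ref{l:estimate}, the series in \eqref{chart} converges uniformly for $(\zeta,\phi)\in B\times[-1,\infty)$. Its sum decreases strictly to $0$ as $\phi\to\infty$, and $a_\sigma=1$. Consequently $\phi$ extends to a continuous non-negative function on $B$. The functions $g_\tau=a_\tau e^{-t_\tau\phi}$ extend continuously too.

Shrink $B$. We then have $g_\sigma\ge\delta$ and $g_{\tau_l}\ge\delta|\zeta_l|^{2\rho_l}$ on $B$, while $\sum t_\tau g_\tau\le\sum a_\tau e^{t_\tau}$ is bounded. By \eqref{hessian} and \eqref{squares}, the Levi form of $\phi$ on $B\cap T$ is at least
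$$\delta'\sum_l|\zeta_l|^{2\rho_l-2}\,|d\zeta_l|^2\ \ge\ \delta''\sum_l|d\zeta_l|^2.$$
As $\phi$ is continuous, it is strictly plurisubharmonic on all of $B$.

\vspace{0.2cm}\noindent
{\bf Step 3.} We study the action of $W$. For this step take $W_0=W$ and $\chi=\chi_0$. The $g_\tau$ are continuous on $\tX$, their sum converges locally uniformly to $1$, and $g_{w\tau}\circ w=g_\tau$. For a compact set $A\subset\tX$, choose a finite set $J$ of cones with $\sum_{\tau\in J}g_\tau>\frac12$ on $A$. If $wA$ meets $A$, then $wJ$ meets $J$, and this leaves finitely many possibilities for $w$. So the action is properly discontinuous. It is free because $W$ is torsion-free.

The function $\nu=x_1\cdots x_b\,|p|^d$ is $W$-invariant. A point of $\Omega$ with $\nu\le1$ can be moved into a fixed compact subset of $\Omega$. A point with $\nu\ge1$ can be moved into one of finitely many closed sets $\sigma\cap\{\nu\ge1\}$. The preimage of such a set under $\ord$ is closed in $T$ and lies in the closed unit polydisc of $U_\sigma$, so it is relatively compact in $\tX$. Hence the translates of some compact set cover $\tX\cap T$. Their union is closed by properness, so they cover $\tX$.

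The group $\pi_1(\tX\cap T)=N$ surjects onto $\pi_1(\tX)$. It is generated by loops in a small polydisc around the origin of a chart $U_\sigma$, so $\tX$ is simply connected.

\vspace{0.2cm}\noindent
{\bf Step 4.} By Steps 2 and 3, Lemma~\ref{l:richberg} applies to $\omega$ and gives the required smooth K\"ahler form. The divisor $D$ has simple normal crossings. Its components are smooth compact toric varieties, because each ray has a complete finite star. They are K\"ahler and rational, hence projective. In case (B), $\Omega^\circ$ is connected and $D$ is a net. In case (A), the components whose rays lie in $\{p>0\}$ form a net.
\end{proof}

\vspace{0.2cm}\noindent
{\bf Proof of Theorem~\ref{thm:universal}.}
We use case (A) and fix a basis of $W$. By Lemma~\ref{l:fan} and Proposition~\ref{p:toric}, $\cC(\tX/W)$ contains $\chi_0\cdot U$, where $U$ is a neighbourhood of the identity in $\R^b_{>0}$. Let $X_k$ be the quotient of $\tX$ by the subgroup of $k$-th powers. In the induced basis of that subgroup, $\cC(X_k)$ contains $\chi_0^k\cdot\{c^k\mid c\in U\}$. Since $S$ is relatively compact, this set contains $\chi_0^k\cdot S$ for large $k$. The coordinates of $\chi_0$ are rational, so $\chi_0^k\cdot S$ is an open $\Q$-semialgebraic set. Corollary~\ref{c:cut} gives the manifold $X$.

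For the last assertion, recall that a finite simplicial complex is homeomorphic to a union of faces of a cube $[1,2]^b$, for some $b\ge2$. Its open neighbourhood of small rational radius in the maximum norm has the same homotopy type. This neighbourhood is a finite union of rational open boxes, and we take it for $S$. \hfill$\Box$

\vspace{0.2cm}\noindent
{\bf Proof of Theorem~\ref{thm:quotient}.}
We use case (B), and apply Theorem~\ref{thm:system} to the $1\times1$ matrix $P=\alpha+\alpha^{-1}-2\in\Z[W]$. The system \eqref{system} reads
\begin{equation}\label{convex}
y(w\alpha)+y(w\alpha^{-1})>2y(w),\qquad w\in W.
\end{equation}
The compact fourfold $X=\tX_P/W$ has fundamental group $W$. Since $\alpha$ is conjugate to $\alpha^{-1}$, every character $\chi$ of $W$ satisfies $\chi(\alpha)=1$. A $\chi$-automorphic function $y$ is a multiple of $\chi$, so it violates \eqref{convex}. By Theorem~\ref{thm:system}(i), $\cT(X)=\emptyset$.

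The subgroup $W_0=\langle\alpha,\gamma^2\rangle\cong\Z^2$ has index $2$. Choose a character $\chi$ of $W_0$, close to $\chi_0|_{W_0}$, with $\chi(\alpha)\ne1$. By Lemma~\ref{l:fan} and Proposition~\ref{p:toric}, $\tX$ has a $\chi$-automorphic K\"ahler form. As $w\alpha=\alpha^{\pm1}w$, every positive $\chi$-automorphic function $y$ on $W$ satisfies
$$y(w\alpha)+y(w\alpha^{-1})=\big(\chi(\alpha)+\chi(\alpha)^{-1}\big)\,y(w)>2y(w).$$
By Theorem~\ref{thm:system}(ii), the double cover $\tX_P/W_0$ of $X$ is lcK. \hfill$\Box$

\appendix
\section{A Richberg-type lemma for automorphic K\"ahler forms}\label{a:richberg}

We record the form of Richberg's regularization \cite{Ri} which was used above. A continuous function $\phi$ is called strictly plurisubharmonic if, in local coordinates near each point, $\phi-\delta|z|^2$ is plurisubharmonic for some $\delta>0$.

\begin{lem}\label{l:richberg}
Let $W$ act on $\tX$ as in Convention~\ref{convention}. Suppose that $\tX$ carries a $\chi$-automorphic closed $(1,1)$-current $\omega$ whose local potentials are continuous and strictly plurisubharmonic. Then $\tX$ has a smooth $\chi$-automorphic K\"ahler form.
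\end{lem}

\begin{proof}
Let $B'\Subset B''\Subset B$ be coordinate balls, where the translates of $B$ are pairwise disjoint, and write $\omega=dd^c\phi$ on $B$. Choose a smooth function $\rho$ which equals $1$ on $B'$ and $-1$ near $\partial B''$. Let $\phi_s$ denote the standard mollifications of $\phi$. Their Levi forms have a uniform positive lower bound on $B''$. So we can fix $\delta>0$ such that $\phi_s+\delta\rho$ is strictly plurisubharmonic on $B''$ for all small $s$, and then fix $s$ with $|\phi_s-\phi|<\delta/2$ there.

Let $\phi'$ be a regularized maximum of $\phi$ and $\phi_s+\delta\rho$, which equals the true maximum where the two functions differ by at least $\delta/2$. Then $\phi'$ is strictly plurisubharmonic and equals $\phi$ near $\partial B''$. It is smooth on $B'$, and also wherever $\phi$ is smooth. Extend $f=\phi'-\phi$ by zero, and replace $\omega$ by
$$\omega+dd^c\sum_{w\in W}\chi(w)\,f\circ w^{-1}.$$
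The new current satisfies the hypotheses of the lemma. It is smooth on the translates of $B'$ and wherever $\omega$ was smooth. Since the translates of finitely many balls $B'$ cover $\tX$, finitely many such steps complete the proof.
\end{proof}

\end{document}
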